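\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of uniqueness for the periodic 3D GP hierarchy]{A short proof of uniqueness for the periodic 3D Gross-Pitaevskii hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Gressman, Sohinger and Staffilani: at every regularity $\alpha>1$, solutions of the Gross-Pitaevskii hierarchy on $\T^3$ are unique in the class defined by an a priori spacetime bound. The iterated Duhamel expansion and the Klainerman-Machedon board game are replaced by one inequality between consecutive levels of the hierarchy, which comes from a single application of Duhamel's formula. The spacetime estimate for the free evolution is deduced from the classical divisor bound, the only result that we quote.
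\end{abstract}

\keywords{Gross-Pitaevskii hierarchy, uniqueness, spacetime estimate, divisor bound}
\subjclass[2020]{35Q55, 35A02, 11P21}

\maketitle

\section{Introduction}

\subsection{Setup of the problem}
Let $\Lambda=\T^3=(\R/2\pi\Z)^3$. A \emph{kernel of order $k$} is a function $\gamma(\vec x_k;\vec x_k')$ on $\Lambda^k\times\Lambda^k$, where $\vec x_k=(x_1,\dots,x_k)$ and $\vec x_k'=(x_1',\dots,x_k')$. We refer to the variables $(x_j,x_j')$ as \emph{particle $j$}. A kernel is \emph{symmetric} if it is invariant under all permutations of the particles.

The \emph{Gross-Pitaevskii hierarchy} is the following system for a sequence $\Gamma(t)=(\gamma^{(k)}(t))_{k\ge1}$ of symmetric kernels:
\begin{equation}\label{eq:GP}
i\partial_t\gamma^{(k)}+(\Delta_{\vec x_k}-\Delta_{\vec x_k'})\gamma^{(k)}=\sum_{j=1}^kB_{j,k+1}\gamma^{(k+1)},
\qquad \gamma^{(k)}(0)=\gamma_0^{(k)}.
\end{equation}
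The \emph{collision operator} is $B_{j,k+1}=B^+_{j,k+1}-B^-_{j,k+1}$, where
\[
B^+_{j,k+1}\gamma\,(\vec x_k;\vec x_k')=\gamma(\vec x_k,x_j;\vec x_k',x_j),\qquad
B^-_{j,k+1}\gamma\,(\vec x_k;\vec x_k')=\gamma(\vec x_k,x_j';\vec x_k',x_j').
\]
For a rough kernel, these restrictions are taken by mollifying and passing to the limit in distributions. As in \cite{GSS,KM}, we use \eqref{eq:GP} in its integral form
\begin{equation}\label{eq:Duhamel}
\gamma^{(k)}(t)=\U(t)\gamma_0^{(k)}-i\sum_{j=1}^k\int_0^t\U(t-s)B_{j,k+1}\gamma^{(k+1)}(s)\,ds.
\end{equation}
Here $\U(t)=e^{it(\Delta_{\vec x_k}-\Delta_{\vec x_k'})}$ is the free evolution on kernels of any order $k$.

\subsection{Statement of main result}
Put $S^{(k,\alpha)}=\prod_{j=1}^k(1-\Delta_{x_j})^{\alpha/2}(1-\Delta_{x_j'})^{\alpha/2}$. A sequence $\Gamma(t)$ of symmetric kernels belongs to the class $\mathcal A=\mathcal A(\alpha)$ if there are continuous functions $\sigma,f:\R\to(0,\infty)$ such that
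\begin{equation}\label{eq:apriori}
\int_{t-\sigma(t)}^{t+\sigma(t)}\big\|S^{(k,\alpha)}B_{j,k+1}\gamma^{(k+1)}(s)\big\|_{L^2(\Lambda^k\times\Lambda^k)}\,ds\le f(t)^{k+1}
\end{equation}
for all $t\in\R$ and $1\le j\le k$. We give a new proof of the main theorem of \cite{GSS}.

\begin{theorem}[Gressman, Sohinger and Staffilani]\label{thm:main}
Let $\alpha>1$. A solution of \eqref{eq:GP} in the class $\mathcal A$ with zero initial data vanishes identically. Consequently, two solutions in $\mathcal A$ with the same initial data coincide.
\end{theorem}

The second assertion follows from the first by linearity, since the difference of two elements of $\mathcal A$ satisfies \eqref{eq:apriori} with $\sigma=\min(\sigma_1,\sigma_2)$ and $f=f_1+f_2$.

\begin{remark}
In \cite{GSS} the kernels are also required to be Hermitian, which we shall not need. A real coupling constant $b_0\ne0$ on the right-hand side of \eqref{eq:GP} is removed by the substitution $\gamma^{(k)}\mapsto b_0^k\gamma^{(k)}$, which preserves $\mathcal A$.
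\end{remark}

\subsection{Motivation and previously known results}
If $\phi$ solves the cubic Schr\"odinger equation $i\partial_t\phi+\Delta\phi=|\phi|^2\phi$, then the products $\prod_{j=1}^k\phi(t,x_j)\overline{\phi(t,x_j')}$ solve \eqref{eq:GP}. Uniqueness for the hierarchy is therefore what identifies the limit when this equation is derived from many-body quantum dynamics. On $\R^3$, uniqueness was proved by Erd\H{o}s, Schlein and Yau \cite{ESY} through an expansion in Feynman graphs. Klainerman and Machedon \cite{KM} gave a shorter argument under an a priori bound of the type \eqref{eq:apriori}. It has two parts: a spacetime estimate for the free evolution, and a combinatorial \emph{board game} that regroups the terms of the iterated Duhamel expansion. Kirkpatrick, Schlein and Staffilani \cite{KSS} carried this method over to $\T^2$.

The proof of Theorem \ref{thm:main} in \cite{GSS} has the same two parts. The board game is quoted from \cite{KM}. The spacetime estimate is proved using determinants of lattices, a threefold dyadic decomposition, and volume bounds for neighborhoods of spherical shells. It is also shown there that the estimate fails at $\alpha=1$, and that $\mathcal A$ contains the factorized solutions with data in $H^\alpha$. We neither use nor reprove these two facts. Herr and Sohinger \cite{HS} extended the theorem to all rectangular tori. They replace determinants of lattices by oscillatory sums, and keep the geometric arguments and the board game.

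A different line of work rests on the quantum de Finetti theorem. It begins with T.~Chen, Hainzl, Pavlovi\'c and Seiringer \cite{CHPS}, and reaches $\alpha=1$ on $\T^3$ in the work of Sohinger \cite{Soh}. In that framework, Ammari, Liard and Rouffort \cite{ALR} avoid the combinatorics by passing to a Liouville equation. These results concern non-negative trace class operators, so they do not contain Theorem \ref{thm:main}. The board game remains a standard tool; see \cite{Shen} for a recent account. For the Boltzmann hierarchy near equilibrium, Miller \cite{Miller} proves uniqueness without any expansion, by an energy inequality. That argument relies on dissipation, which \eqref{eq:GP} lacks.

\subsection{Main ideas of the proof}
On a time interval of length $T$, the spacetime estimate gains a factor $\eps\sim T^{1/2}$ for each collision. However, the $k$-th equation has $k$ collision terms, so direct iteration loses a factorial. To avoid this, we measure $\gamma^{(k)}$ in a different way. We let $r$ disjoint pairs of its particles collide, at $r$ independent times, and we evaluate the solution at the \emph{earliest} of these times. Let $G(k,r)$ be the norm of the result, integrated over all $r$ times. One application of Duhamel's formula gives
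\[
G(k,r)\le 2\eps\,G(k+1,r)+\frac{k-2r}{r+1}\,G(k+1,r+1).
\]
The reason is that the new collision is the earliest among $r$ or $r+1$ interchangeable ones, which gains a factor $1/r$ or $1/(r+1)$. With the weights $\binom{k-r}{r}\eps^{-r}$, the inequality becomes $M_k\le3\eps M_{k+1}$ for a sequence $M_k$ of at most exponential growth. Hence $M_k=0$ if $\eps$ is small.

This recursion is the main point of the paper, and we have not found it in the literature. Its inputs are the symmetry of the kernels and the commutation of collisions on disjoint pairs, which also underlie \cite{ESY,KM}. Measuring a state by the interactions still ahead of it is an idea familiar from Glimm's functional \cite{Glimm}.

Our proof of the spacetime estimate is a streamlined combination of known ideas. The reduction to a lattice sum is that of \cite{KM}, in the coordinates of \cite{GSS}. To bound the sum, we freeze two of the three coordinates and count points on a hyperbola in the third. Kishimoto \cite[Lemma 2.3]{Kis} used this device for the periodic Schr\"odinger equation, and his dyadic counting estimates also imply the bound that we need. The count on the hyperbola goes back to a three-point argument of Jarn\'{\i}k \cite{Jar}; versions of it appear in \cite{GH,DNY,Kis}.

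\subsection{Organization of the paper}
Section \ref{sec:notation} fixes notation and expresses the collision operator in Fourier variables. The spacetime estimate is proved in Section \ref{sec:spacetime}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

\section{Some notation and preliminary facts}\label{sec:notation}

From now on $\alpha>1$ is fixed. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\alpha$, and we set $\ang{\xi}=(1+|\xi|^2)^{1/2}$.

\subsection{The Fourier transform and norms}
We expand a kernel of order $k$ as
\[
v=\sum_{\vec\xi,\vec\xi'\in(\Z^3)^k}\widehat v(\vec\xi;\vec\xi')\prod_{j=1}^ke^{i(\xi_j\cdot x_j-\xi_j'\cdot x_j')},
\]
and we define
\[
\|v\|^2=\sum_{\vec\xi,\vec\xi'}|\widehat v(\vec\xi;\vec\xi')|^2\prod_{j=1}^k\ang{\xi_j}^{2\alpha}\ang{\xi_j'}^{2\alpha}\in[0,\infty].
\]
Thus $\|v\|=(2\pi)^{-3k}\|S^{(k,\alpha)}v\|_{L^2}$. The kernels of order $k$ with finite norm form a Hilbert space $\HH_k$, on which $\U(t)$ is unitary.

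\subsection{Collisions in the interaction picture}
For distinct labels $j,l$, define $B_{j,l}$ in the same way as $B_{j,k+1}$. It removes particle $l$, and the other particles keep their labels. Put
\[
Q^\pm_{j,l}(t)=\U(-t)B^\pm_{j,l}\,\U(t),\qquad Q_{j,l}(t)=Q^+_{j,l}(t)-Q^-_{j,l}(t).
\]
Given $p,m,n\in\Z^3$, we always write
\[
a=p-m,\qquad b=p-n,\qquad c=p-m-n.
\]
The map $(p,m,n)\mapsto(a,b,c)$ is a bijection of $(\Z^3)^3$, and
\[
a+b-c=p,\qquad |p|^2-|a|^2-|b|^2+|c|^2=2m\cdot n.
\]
Hence, for a kernel $v$ of order two,
\begin{equation}\label{eq:Q}
\begin{aligned}
(Q^+_{1,2}(t)v)^{\wedge}(p;q)&=\sum_{m,n\in\Z^3}e^{2it\,m\cdot n}\,\widehat v(a,b;q,c),\\
(Q^-_{1,2}(t)v)^{\wedge}(q;p)&=\sum_{m,n\in\Z^3}e^{-2it\,m\cdot n}\,\widehat v(q,c;a,b).
\end{aligned}
\end{equation}
The same formulas hold for $Q^\pm_{j,l}(t)$ on kernels of any order. The frequencies of the other particles are then parameters, since their phases cancel.

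We call the pairs $(j_1,l_1),\dots,(j_r,l_r)$ \emph{disjoint} if their $2r$ entries are distinct.

\begin{lemma}\label{lem:basic}
Let $v\in\HH_k$, and let $w=Q_{j_1,l_1}(s_1)\cdots Q_{j_r,l_r}(s_r)v$, where the pairs are disjoint.
\begin{enumerate}
\item[(i)] The series for each Fourier coefficient of $w$ converges absolutely. Its sum is a bounded linear functional of $v$, is continuous in $(s_1,\dots,s_r)$, and does not depend on the order of the factors.
\item[(ii)] If $v$ is symmetric, then $\|w\|$ does not depend on the choice of disjoint pairs, and it is a symmetric function of $s_1,\dots,s_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the arithmetic-geometric mean inequality,
\[
(\ang a\ang b\ang c)^{-2\alpha}\le(\ang a\ang b)^{-3\alpha}+(\ang a\ang c)^{-3\alpha}+(\ang b\ang c)^{-3\alpha}.
\]
For fixed $p$, any two of $a,b,c$ determine $(m,n)$. Since $3\alpha>3$, the sum of the left-hand side over $m,n$ is bounded uniformly in $p$. Part (i) now follows from the Cauchy-Schwarz inequality, applied in the summation variables of all $r$ factors at once. For (ii), note that a permutation of the particles carries any list of $r$ disjoint pairs to any other such list, and that the factors commute by (i).
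\end{proof}

By dominated convergence, the series \eqref{eq:Q} agree on $\HH_k$ with the definition by mollification. The norm $\|w\|$ may be infinite for particular times. This does no harm, as Tonelli's theorem and Minkowski's inequality apply to integrands with values in $[0,\infty]$.

\section{The spacetime bound}\label{sec:spacetime}

The following is the spacetime estimate of \cite{GSS}. It does not require $v$ to be symmetric.

\begin{proposition}\label{prop:spacetime}
There is $C_1=C_1(\alpha)>0$ such that, for all $k\ge2$, all $j\ne l$ and all $v\in\HH_k$,
\[
\int_0^{2\pi}\|Q_{j,l}(t)v\|^2\,dt\le C_1^2\|v\|^2.
\]
\end{proposition}

\subsection{Reduction to a lattice sum}
For $\tau\in\Z$ and $p\in\Z^3$, let
\[
I(\tau,p)=\sum_{\substack{m,n\in\Z^3\\ m\cdot n=\tau}}\frac{\ang p^{2\alpha}}{\ang a^{2\alpha}\ang b^{2\alpha}\ang c^{2\alpha}}.
\]
If $v\in\HH_2$, then \eqref{eq:Q}, Parseval's identity in $t$ and the Cauchy-Schwarz inequality in $(m,n)$ give
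\begin{align*}
\frac1{2\pi}\int_0^{2\pi}\|Q^+_{1,2}(t)v\|^2\,dt
&=\sum_{\tau,p,q}\ang p^{2\alpha}\ang q^{2\alpha}\Big|\sum_{m\cdot n=\tau}\widehat v(a,b;q,c)\Big|^2\\
&\le\|v\|^2\sup_{\tau,p}I(\tau,p).
\end{align*}
The same computation applies to $Q^-_{1,2}$. For kernels of higher order, we apply it with the frequencies of the other particles fixed, and then sum over them with their weights. It therefore suffices to prove
\begin{equation}\label{eq:I}
I(\tau,p)\lesssim1\qquad\text{uniformly in $\tau$ and $p$.}
\end{equation}

\subsection{Lattice points on a hyperbola}
We use the divisor bound \cite[Theorem 315]{HW}: for every $\eta>0$, an integer $h\ge1$ has at most $C(\eta)h^\eta$ divisors.

\begin{lemma}\label{lem:hyperbola}
For every $\delta>0$ there is $C(\delta)$ such that, for all $h\in\Z\setminus\{0\}$ and $z\in\Z^2$,
\[
\sum_{(\mu,\nu)\in\Z^2,\ \mu\nu=h}\ang{(\mu,\nu)-z}^{-\delta}\le C(\delta).
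\]
\end{lemma}

\begin{proof}
Suppose that a square of side $N\ge1$, with sides parallel to the axes, contains three distinct solutions $(\mu_i,\nu_i)$ of $\mu\nu=h$. Substituting $\nu_i=h/\mu_i$, we find
\[
(\mu_2-\mu_1)(\nu_3-\nu_1)-(\mu_3-\mu_1)(\nu_2-\nu_1)
=h\,\frac{(\mu_2-\mu_1)(\mu_3-\mu_1)(\mu_3-\mu_2)}{\mu_1\mu_2\mu_3}.
\]
The left-hand side is an integer and the right-hand side is nonzero, so $|\mu_1\mu_2\mu_3|\le|h|N^3$. Likewise $|\nu_1\nu_2\nu_3|\le|h|N^3$. Multiplying these inequalities gives $|h|\le N^6$.

Thus either the square contains at most two solutions, or the divisor bound applies with $|h|\le N^6$. In both cases it contains at most $C'(\delta)N^{\delta/2}$ solutions. The terms with $2^i\le\ang{(\mu,\nu)-z}<2^{i+1}$ lie in a square of side $2^{i+2}$. They contribute at most $2^\delta C'(\delta)2^{-i\delta/2}$, which is summable over $i\ge0$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:spacetime}}

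\begin{proof}
We prove \eqref{eq:I}. If $m=0$, then $a=p$ and $b=c$, so these terms contribute at most $\sum_{b\in\Z^3}\ang b^{-4\alpha}<\infty$. The terms with $n=0$ are the same.

Since $\ang p\le3\max(\ang a,\ang b,\ang c)$, each remaining term is
\[
\lesssim(\ang a\ang b)^{-2\alpha}+(\ang a\ang c)^{-2\alpha}+(\ang b\ang c)^{-2\alpha}.
\]
Exchanging $m$ and $n$ turns the third expression into the second. So it is enough to bound, for $\theta\in\{0,1\}$,
\[
\sum_{\substack{m,n\ne0\\ m\cdot n=\tau}}\ang a^{-2\alpha}\ang y^{-2\alpha},\qquad a=p-m,\quad y=p-\theta m-n.
\]
We split this sum according to the coordinates $m_i,n_i$ of $m$ and $n$.

\medskip
\noindent\textbf{Case 1: $m_in_i=0$ for $i=1,2,3$.}
As $m$ and $n$ are nonzero, each has a vanishing coordinate. Both therefore lie in the union $\Pi$ of the three coordinate planes of $\Z^3$. For every $\zeta\in\Z^3$,
\[
\sum_{n\in\Pi}\ang{\zeta-n}^{-2\alpha}\le3\sum_{\xi\in\Z^2}\ang\xi^{-2\alpha}<\infty.
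\]
Summing first in $n$ and then in $m$, we obtain a contribution $\lesssim1$.

\medskip
\noindent\textbf{Case 2: $m_in_i\ne0$ for some $i$.}
By symmetry it suffices to treat $i=3$. Let a bar denote the first two coordinates of a vector, and put $\delta=\alpha-1>0$. Then
\[
\ang a^{-2\alpha}\ang y^{-2\alpha}\le(\ang{\bar a}\ang{\bar y})^{-2-\delta}\,(\ang{a_3}\ang{y_3})^{-\delta}.
\]
With $z=(p_3,(1-\theta)p_3)$ we have $z-(m_3,n_3)=(a_3,y_3-\theta a_3)$, and so
\[
\ang{(m_3,n_3)-z}\lesssim\ang{a_3}\ang{y_3}.
\]
Fix $\bar m$ and $\bar n$. The constraint reads $m_3n_3=h$ with $h=\tau-\bar m\cdot\bar n$, and only $h\ne0$ occurs in this case. By Lemma \ref{lem:hyperbola}, the sum of $(\ang{a_3}\ang{y_3})^{-\delta}$ over $(m_3,n_3)$ is $\lesssim1$. Since $(\bar m,\bar n)\mapsto(\bar a,\bar y)$ is a bijection, the contribution of this case is
\[
\lesssim\sum_{\bar a,\bar y\in\Z^2}(\ang{\bar a}\ang{\bar y})^{-2-\delta}<\infty.\qedhere
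\]
\end{proof}

\section{Proof of the main result}\label{sec:main}

Theorem \ref{thm:main} follows from a local statement.

\begin{proposition}\label{prop:local}
Let $F>0$ and $0<T\le2\pi$, and suppose that $\eps:=C_1T^{1/2}$ satisfies $6\eps F<1$. For $k\ge1$, let $u_k\in C([0,T];\HH_k)$ be symmetric kernels such that
\begin{gather}
\int_0^T\|Q_{j,k+1}(t)u_{k+1}(t)\|\,dt\le F^{k+1}\qquad(1\le j\le k),\label{eq:hyp}\\
u_k(s)=-i\sum_{j=1}^k\int_0^sQ_{j,k+1}(t)u_{k+1}(t)\,dt\qquad(0\le s\le T).\label{eq:u}
\end{gather}
Then $u_k=0$ on $[0,T]$ for every $k$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:local}]
Let $\Gamma\in\mathcal A$ be a solution with zero initial data, and let $L>0$. Cover $[0,L]$ by finitely many intervals $(t_\nu-\sigma(t_\nu),t_\nu+\sigma(t_\nu))$, and put $F=\sum_\nu f(t_\nu)$. By \eqref{eq:apriori},
\[
\int_0^L\|B_{j,k+1}\gamma^{(k+1)}(t)\|\,dt\le F^{k+1}.
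\]
In particular, \eqref{eq:Duhamel} shows that $\gamma^{(k)}\in C([0,L];\HH_k)$.

Choose an integer $N$ so large that $T=L/N$ satisfies $T\le2\pi$ and $6C_1T^{1/2}F<1$. If $\Gamma(t_0)=0$ for some $t_0\in[0,L-T]$, then $u_k(t)=\U(-t)\gamma^{(k)}(t_0+t)$ satisfies \eqref{eq:hyp} and \eqref{eq:u}. Hence $\Gamma=0$ on $[t_0,t_0+T]$. After $N$ steps we obtain $\Gamma=0$ on $[0,L]$, and $L$ was arbitrary. For negative times, apply this conclusion to $\overline{\Gamma(-t)}$, which is also a solution in $\mathcal A$ with zero initial data.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Proposition \ref{prop:spacetime} and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:L1}
\int_0^T\|Q_{j,l}(t)v\|\,dt\le\eps\|v\|.
\end{equation}
For $1\le r\le k/2$ and $s=(s_1,\dots,s_r)$, define
\begin{gather*}
\mathbf Q_r(s)=Q_{1,2}(s_1)\,Q_{3,4}(s_2)\cdots Q_{2r-1,2r}(s_r),\\
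G(k,r)=\int_{[0,T]^r}\big\|\mathbf Q_r(s)\,u_k(\min s)\big\|\,ds,
\end{gather*}
where $\min s=\min(s_1,\dots,s_r)$. By Lemma \ref{lem:basic}(ii), the integrand is symmetric in $s$ and does not depend on which disjoint pairs are used. The region in which $s_r=t$ is the smallest coordinate therefore carries a fraction $1/r$ of the integral. That is, for any $r$ disjoint pairs in $\{1,\dots,k\}$,
\begin{equation}\label{eq:earliest}
\int_0^T\!\!\int_{[t,T]^{r-1}}\Big\|\Big(\prod_{\nu=1}^{r-1}Q_{j_\nu,l_\nu}(s_\nu)\Big)Q_{j_r,l_r}(t)\,u_k(t)\Big\|\,ds\,dt=\frac{G(k,r)}r.
\end{equation}
When $r=1$, the inner integral and the product are absent.

\medskip
\noindent\textbf{Step 1: An a priori bound.}
In \eqref{eq:earliest}, take $(j_r,l_r)=(k-1,k)$. Integrate in $s_1,\dots,s_{r-1}$ one after another using \eqref{eq:L1}, and then in $t$ using \eqref{eq:hyp}. This gives
\begin{equation}\label{eq:growth}
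G(k,r)\le r\,\eps^{r-1}F^k.
\end{equation}

\medskip
\noindent\textbf{Step 2: The recursion.}
Substitute \eqref{eq:u} for $u_k(\min s)$ in the definition of $G(k,r)$. By Lemma \ref{lem:basic}(i), we may move $\mathbf Q_r(s)$ under the integral sign, one Fourier coefficient at a time. The condition $t\le\min s$ means that $s\in[t,T]^r$. So Minkowski's inequality yields $G(k,r)\le\sum_{j=1}^kA_j$, where
\[
A_j=\int_0^T\!\!\int_{[t,T]^r}\big\|\mathbf Q_r(s)\,Q_{j,k+1}(t)\,u_{k+1}(t)\big\|\,ds\,dt.
\]

If $j>2r$, the pair $(j,k+1)$ is disjoint from the $r$ pairs in $\mathbf Q_r(s)$. By \eqref{eq:earliest},
\[
A_j=\frac{G(k+1,r+1)}{r+1}.
\]

If $j\le2r$, then $j$ belongs to exactly one pair $(2\nu-1,2\nu)$. Move $Q_{2\nu-1,2\nu}(s_\nu)$ to the left of the other factors of $\mathbf Q_r(s)$, and integrate in $s_\nu$ using \eqref{eq:L1}. This removes that factor at the cost of $\eps$. The remaining $r-1$ factors and $Q_{j,k+1}(t)$ act on disjoint pairs, so \eqref{eq:earliest} gives
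\[
A_j\le\eps\,\frac{G(k+1,r)}r.
\]

There are $k-2r$ indices of the first kind and $2r$ of the second. Therefore
\begin{equation}\label{eq:recursion}
G(k,r)\le2\eps\,G(k+1,r)+\frac{k-2r}{r+1}\,G(k+1,r+1),
\end{equation}
where the last term is absent if $k=2r$.

\medskip
\noindent\textbf{Step 3: Conclusion.}
For $k\ge2$, let
\[
M_k=\max_{1\le r\le k/2}\binom{k-r}r\eps^{-r}G(k,r).
\]
Multiply \eqref{eq:recursion} by $\binom{k-r}r\eps^{-r}$, and use
\[
\binom{k-r}r\le\binom{(k+1)-r}r,\qquad
\frac{k-2r}{r+1}\binom{k-r}r=\binom{(k+1)-(r+1)}{r+1}.
\]
We obtain $M_k\le3\eps M_{k+1}$. On the other hand, $r\binom{k-r}r\le2^r2^{k-r}=2^k$, so \eqref{eq:growth} gives $M_k\le\eps^{-1}(2F)^k$. Hence, for every $N\ge1$,
\[
M_k\le(3\eps)^NM_{k+N}\le\eps^{-1}(2F)^k(6\eps F)^N.
\]
Letting $N\to\infty$ shows that $M_k=0$ for all $k\ge2$. Finally, \eqref{eq:u} and the case $r=1$ of \eqref{eq:earliest} give $\|u_k(s)\|\le k\,G(k+1,1)=0$ for all $k\ge1$ and $s\in[0,T]$.
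\end{proof}

\begin{thebibliography}{99}

\bibitem{ALR} Z.~Ammari, Q.~Liard and C.~Rouffort, \emph{On well-posedness for general hierarchy equations of Gross-Pitaevskii and Hartree type}, Arch. Ration. Mech. Anal. \textbf{238} (2020), 845--900.

\bibitem{CHPS} T.~Chen, C.~Hainzl, N.~Pavlovi\'c and R.~Seiringer, \emph{Unconditional uniqueness for the cubic Gross-Pitaevskii hierarchy via quantum de Finetti}, Comm. Pure Appl. Math. \textbf{68} (2015), 1845--1884.

\bibitem{DNY} Y.~Deng, A.~R.~Nahmod and H.~Yue, \emph{Invariant Gibbs measures and global strong solutions for nonlinear Schr\"odinger equations in dimension two}, Ann. of Math. \textbf{200} (2024); arXiv:1910.08492.

\bibitem{ESY} L.~Erd\H{o}s, B.~Schlein and H.-T.~Yau, \emph{Derivation of the cubic non-linear Schr\"odinger equation from quantum dynamics of many-body systems}, Invent. Math. \textbf{167} (2007), 515--614.

\bibitem{Glimm} J.~Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. \textbf{18} (1965), 697--715.

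\bibitem{GSS} P.~Gressman, V.~Sohinger and G.~Staffilani, \emph{On the uniqueness of solutions to the periodic 3D Gross-Pitaevskii hierarchy}, J. Funct. Anal. \textbf{266} (2014), 4705--4764; arXiv:1212.2987.

\bibitem{GH} A.~Gr\"unrock and S.~Herr, \emph{Low regularity local well-posedness of the derivative nonlinear Schr\"odinger equation with periodic initial data}, SIAM J. Math. Anal. \textbf{39} (2008); arXiv:0704.2996.

\bibitem{HW} G.~H.~Hardy and E.~M.~Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{HS} S.~Herr and V.~Sohinger, \emph{The Gross-Pitaevskii hierarchy on general rectangular tori}, Arch. Ration. Mech. Anal. \textbf{220} (2016), 1119--1158; arXiv:1410.5338.

\bibitem{Jar} V.~Jarn\'{\i}k, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. \textbf{24} (1926), 500--518.

\bibitem{KSS} K.~Kirkpatrick, B.~Schlein and G.~Staffilani, \emph{Derivation of the two-dimensional nonlinear Schr\"odinger equation from many body quantum dynamics}, Amer. J. Math. \textbf{133} (2011), 91--130.

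\bibitem{Kis} N.~Kishimoto, \emph{Unconditional local well-posedness for periodic NLS}, J. Differential Equations \textbf{274} (2021), 766--787; arXiv:1912.12704.

\bibitem{KM} S.~Klainerman and M.~Machedon, \emph{On the uniqueness of solutions to the Gross-Pitaevskii hierarchy}, Comm. Math. Phys. \textbf{279} (2008), 169--185.

\bibitem{Miller} J.~K.~Miller, \emph{On convergence to equilibrium for the Boltzmann hierarchy}, preprint (2026), arXiv:2610.24089.

\bibitem{Shen} S.~Shen, \emph{Unconditional uniqueness for the energy-critical and energy-supercritical quadratic NLS}, preprint (2026), arXiv:2607.07155.

\bibitem{Soh} V.~Sohinger, \emph{A rigorous derivation of the defocusing cubic nonlinear Schr\"odinger equation on $\T^3$ from the dynamics of many-body quantum systems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 1337--1365.

\end{thebibliography}

\end{document}
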